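# Morphisms determined by objects: Auslander varieties over tame algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The morphisms which end in a module $Y$ and are right determined by a module $C$ are parametrized by projective varieties, the Auslander varieties. Ringel has shown that every projective variety occurs over a controlled wild algebra, and has asked what restrictions hold over tame algebras. We exhibit one tame algebra whose Auslander varieties include all elliptic curves and have components birational to Calabi–Yau varieties of every dimension. For the components given by bricks this is the limit: over any tame algebra they have Kodaira dimension at most zero, whereas over any strictly wild algebra one of them is birational to a curve of genus 5.

Let $k$ be an algebraically closed field of characteristic zero and $\Lambda$ a finite-dimensional $k$-algebra; all modules are finite-dimensional. A morphism $\alpha\colon X\to Y$ is *right determined* by $C$ if a morphism $\alpha'\colon X'\to Y$ factors through $\alpha$ as soon as all the compositions $C\to X'\to Y$ do. Every morphism has a right determiner; for an epimorphism with kernel $K$ one may take $\operatorname{Tr}D(K)$, see [A] and [R2].

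Auslander's bijection $\alpha\mapsto\operatorname{Im}\operatorname{Hom}(C,\alpha)$ identifies the right $C$-determined morphisms ending in $Y$, up to right equivalence, with the $\operatorname{End}(C)^{\rm op}$-submodules of $\operatorname{Hom}(C,Y)$. The submodules with dimension vector $\mathbf e$ form the *Auslander variety* $\mathbb G_{\mathbf e}\operatorname{Hom}(C,Y)$, see [R3]. We always take the reduced structure.

In [R4], Ringel proved that over a controlled wild algebra every projective variety is an Auslander variety. In section 5 of that paper he asks for a special property shared by the Auslander varieties of tame algebras, as a way to characterize the tame-wild dichotomy. Natural candidates would be that the components are rational, or at least uniruled. Our first theorem excludes both.

By a *Calabi–Yau variety* of dimension $n\ge1$ we mean a projective variety $W$ with at most canonical singularities, trivial canonical sheaf, and $H^i(W,\mathcal O_W)=0$ for $0<i<n$. It has Kodaira dimension zero and is not uniruled. (The Kodaira dimension of a variety is that of a smooth projective model.)

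**Theorem 1.** *There is a tame algebra with six simple modules, and a module $Y$ of length $6$, with the following properties.*

(a) *Every elliptic curve is isomorphic to an Auslander variety $\mathbb G_{\mathbf e}\operatorname{Hom}(C,Y)$.*

(b) *For every $n\ge1$, some Auslander variety $\mathbb G_{\mathbf e}\operatorname{Hom}(C,Y)$ has an irreducible component which is birational to a Calabi–Yau variety of dimension $n$.*

Recall that a *brick* is a module with endomorphism ring $k$. We say that an exact sequence
$$0\to K\to X\xrightarrow{\ \alpha\ }Y\to0$$
is *of brick type* provided $X$ and $Y$ are bricks, and $K=K_1\oplus\dots\oplus K_s$ with $s\ge1$ is a sum of bricks such that $\operatorname{Hom}(K_i,K_j)=0$ for $i\ne j$ and $\dim\operatorname{Hom}(K_j,X)\ge2$ for all $j$. Then $\alpha$ is a point of an Auslander variety for $C=X\oplus\operatorname{Tr}D(K)$. The irreducible components through such a point will be called *components of brick type*. The examples in Theorem 1 are of this kind, so the following bound is sharp in every dimension.

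**Theorem 2.** *Let $\Lambda$ be tame. Then every component of brick type has Kodaira dimension at most zero. In particular, if it is a curve, its genus is at most $1$.*

**Theorem 3.** *Let $\Lambda$ be strictly wild. Then some component of brick type is birational to a smooth curve of genus $5$.*

Wild algebras which are hereditary or strongly simply connected are strictly wild (for the latter class see [BPS]). Thus we obtain a characterization of the kind asked for.

**Corollary.** *A hereditary or strongly simply connected algebra is tame if and only if all its components of brick type have Kodaira dimension at most zero.*

This is only a partial answer to Ringel's question. We do not know whether Theorem 2 holds for all components of all Auslander varieties of a tame algebra.

Section 1 introduces the modules used in Theorems 1 and 3. The three theorems are proved in sections 2, 3 and 4. The matrices and the polynomial $f$ of section 2 come from Hecke modifications of parabolic bundles on $\mathbb P^1$ with four marked points. They are taken from Kontsevich [K] and from Etingof, Frenkel and Kazhdan [EFK], whose boundedness of Hecke operators also suggested Lemma 4. We need only formulae which can be checked directly.

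## 1. A family of examples.

Let $P$ be a finite subset of $k\cup\{\infty\}$. The algebra $\Lambda(P)$ has two vertices $\omega_1,\omega_2$ joined by arrows $\lambda,\mu\colon\omega_1\to\omega_2$. For each $p\in P$ there is a further vertex $[p]$ with an arrow $\gamma_p\colon[p]\to\omega_1$. The relations are
$$(\lambda-p\mu)\gamma_p=0\quad(p\in k),\qquad\mu\gamma_\infty=0 .$$
For $|P|=4$, this is a tubular extension of the Kronecker algebra of type $(2,2,2,2)$. Hence it is a tubular algebra, and therefore tame ([R1], chapter 5).

For $x\in k$, let $R(x)$ be the Kronecker module of length $2$ with $\lambda=x$ and $\mu=1$.

Let $S_d$ be the space of polynomials in $T$ of degree at most $d$. The value at $\infty$ of an element of $S_d$ is, by definition, its coefficient of $T^d$. Let $\epsilon_x\in S_d^*$ be the evaluation at $x\in k\cup\{\infty\}$. The indecomposable preinjective Kronecker module $I_d$ has the spaces $S_d^*$ and $S_{d-1}^*$, with $\lambda$ dual to multiplication by $T$ and $\mu$ dual to the inclusion. The kernel of $\lambda-x\mu$ is spanned by $\epsilon_x$, and the kernel of $\mu$ by $\epsilon_\infty$.

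Fix $m\ge2$ and put $d_1=\lfloor m/2\rfloor$, $d_2=\lceil m/2\rceil$. For $w\in k^2$ we write $\epsilon_xw=(w_1\epsilon_x,w_2\epsilon_x)\in S_{d_1}^*\oplus S_{d_2}^*$. Given two families $A=(A_p)_{p\in P}$ and $B=(B_p)_{p\in P}$ of lines in $k^2$, we define two modules:

- $Y$ has the spaces $k^2$ at $\omega_1$, zero at $\omega_2$, and $A_p$ at $[p]$.
- $X$ has the Kronecker part $I_{d_1}\oplus I_{d_2}$, and the space $\epsilon_pB_p$ at $[p]$.

In both cases the maps $\gamma_p$ are the inclusions.

Let $\mathbb M$ be the space of $2\times2$ matrices whose $i$-th column has entries in $S_{d_i}$. Its dimension is $2m+4$, and $\det\phi\in S_m$ for $\phi\in\mathbb M$. We identify $\phi$ with the linear map $S_{d_1}^*\oplus S_{d_2}^*\to k^2$ which sends $\epsilon_xw$ to $\phi(x)w$. Then
$$\operatorname{Hom}(X,Y)=\{\phi\in\mathbb M\mid\phi(p)B_p\subseteq A_p\text{ for all }p\in P\}.$$
Similarly, the endomorphisms of $X$ are given by the matrices $g$ with
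$$g_{ij}\in S_{d_j-d_i}\tag{1}$$
and $g(p)B_p\subseteq B_p$ for all $p\in P$.

For $x\in k$, both $\operatorname{Hom}(R(x),X)$ and $\operatorname{Hom}(R(x),Y)$ can be identified with $k^2$, and composition with $\phi$ becomes the matrix $\phi(x)$. Also, $\operatorname{Hom}(X,R(x))=0$, since the Kronecker part of $X$ is preinjective.

Choose pairwise different $x_1,\dots,x_m\in k\setminus P$, and put $K=\bigoplus_iR(x_i)$ and $C=X\oplus K$. We have $\operatorname{Tr}D(K)=K$: the almost split sequences of Kronecker modules starting in the $R(x_i)$ remain almost split over $\Lambda(P)$, since $x_i\notin P$ ([R1], 2.5).

**Lemma 1.** *Assume that $X$ is a brick, and let $\mathbf e=(1,\dots,1)$. Then $\mathbb G_{\mathbf e}\operatorname{Hom}(C,Y)$ is the variety*
$$Z=\{(\phi,\ell_1,\dots,\ell_m)\in\mathbb P\operatorname{Hom}(X,Y)\times(\mathbb P^1)^m\mid\operatorname{Im}\phi(x_i)\subseteq\ell_i\text{ for all }i\}.$$
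*A morphism $\phi\colon X\to Y$ is an epimorphism with kernel isomorphic to $K$ if and only if $\det\phi$ is non-zero and vanishes at all the $x_i$.*

Proof. The indecomposable summands of $C$ are bricks, and the only non-zero maps between different summands are the maps $R(x_i)\to X$. This gives the description of $Z$.

The space $\operatorname{Hom}(R(x),\operatorname{Ker}\phi)$ is the kernel of $\phi(x)$. Thus, if $\operatorname{Ker}\phi\cong K$, the zeros of $\det\phi$ in $k$ are just the $x_i$.

Conversely, let $\det\phi$ be a non-zero multiple of $\prod(T-x_i)$. Then $\phi(p)$ is invertible for all $p\in P$. So $\phi$ is surjective, and its kernel is a Kronecker module with dimension vector $(m,m)$. This kernel has no preinjective summand, since almost no $R(x)$ maps to it. Hence it is regular. As every $R(x_i)$ maps to it, it is isomorphic to $K$. $\square$

We denote by $Z^\circ$ the open subset of $Z$ where $\det\phi\ne0$. If $X$ and $Y$ are bricks, its points give exact sequences of brick type.

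## 2. The proof of Theorem 1.

Fix $t\in k\setminus\{0,1\}$ and let $P=\{0,1,t,\infty\}$. We write $y$ for the line spanned by $(y,1)$, and $\infty$ for the line spanned by $(1,0)$. Fix also $a\in k\setminus P$. For $b\in k\setminus P$, let
$$(A_0,A_1,A_t,A_\infty)=(0,1,a,\infty),\qquad(B_0,B_1,B_t,B_\infty)=\begin{cases}(0,1,b,\infty)&m\text{ even},\\(0,1,b,0)&m\text{ odd}.\end{cases}$$
The module $Y$ is a brick of length $6$. It does not depend on $m$, $b$ or the $x_i$.

*A matrix $g$ as in $(1)$ such that $g(p)B_p\subseteq B_p$ for $p=0,1,\infty$ is scalar.* For $m$ even, $g$ is constant and preserves three lines. For $m$ odd, we have $g_{21}=0$; the conditions at $0$ and $\infty$ give $g_{12}=0$, and the condition at $1$ gives $g_{11}=g_{22}$. In particular, $X$ is a brick.

We write $Z(b')$ for the variety of Lemma 1 with $B_t$ replaced by an arbitrary line $b'$.

**Lemma 2.** *Let $(\phi,\ell)\in Z^\circ$ and $(\phi',\ell)\in Z(b')$. Then $b'=b$, and $\phi'$ is a scalar multiple of $\phi$.*

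Proof. Since $x_i$ is a simple zero of $\det\phi$, the image of $\phi(x_i)$ is $\ell_i$. Therefore $\operatorname{adj}(\phi)\phi'$ vanishes at all the $x_i$, so it is divisible by $\det\phi$. Its $(i,j)$-entry has degree at most $m-d_i+d_j$. Thus $\phi'=\phi g$ with $g$ as in (1).

For $p\in P$, the matrix $\phi(p)$ maps $B_p$ bijectively onto $A_p$. Hence $g(p)$ preserves $B_p$ for $p=0,1,\infty$, and $g(t)$ maps $b'$ into $b$. So $g$ is a non-zero scalar and $b'=b$. $\square$

We are going to construct points of $Z^\circ$ as products. For $x\in k\setminus P$ and $s\in k\setminus\{0,1,x\}$, let
$$M(x,s)=\begin{pmatrix}-x(s-1)&s(s-1)T\\-(s-x)&s(s-x)\end{pmatrix}.$$
Its determinant is $s(s-1)(s-x)(T-x)$. At $T=x$ its kernel is the line $s$. At $T=0$ it fixes the line $0$, at $T=1$ it fixes the line $1$, and at $T=t$ it sends the line $y$ to
$$z=\frac{(s-1)(st-xy)}{(s-x)(s-y)}.\tag{2}$$
A product of two such matrices has degree at most $1$, and its coefficient of $T$ is upper triangular.

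Let $U$ be the set of all $s=(s_1,\dots,s_m)$ with $s_i\in k\setminus\{0,1,x_i\}$. For $s\in U$, put $M_i=M(x_i,s_i)$ and
$$\phi_s=\operatorname{adj}(M_m\cdots M_1)=\operatorname{adj}(M_1)\cdots\operatorname{adj}(M_m).$$
Define lines $y_0=a$ and $y_i=M_i(t)\,y_{i-1}$, and let $\ell_i(s)=\operatorname{Im}\phi_s(x_i)$.

**Lemma 3.** *We have $(\phi_s,\ell(s))\in Z(y_m)$ and $\det\phi_s\neq0$. The map $s\mapsto\ell(s)$ is injective, and $\dim Z^\circ\le m-1$.*

Proof. We group the factors of $\phi_s$ in pairs, starting from the left. For $m$ even, this shows that $\phi_s\in\mathbb M$ and that $\phi_s(\infty)$ is upper triangular. For $m$ odd, the factor $\operatorname{adj}(M_m)$ remains. Its first column is constant, and the coefficient of $T$ in its second column lies on the line $\infty$. In both cases $\phi_s\in\mathbb M$ and $\phi_s(\infty)B_\infty\subseteq A_\infty$. The conditions at $0$, $1$ and $t$ hold by construction.

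The line $\ell_i(s)$ is the kernel of $(M_m\cdots M_1)(x_i)$. So it is the preimage of the line $s_i$ under the invertible matrix $(M_{i-1}\cdots M_1)(x_i)$. Thus $\ell(s)$ determines $s_1,s_2,\dots$ successively, and the points $\ell(s)$ are dense in $(\mathbb P^1)^m$.

By Lemma 2, the projection $Z^\circ\to(\mathbb P^1)^m$ is injective, and its image contains no $\ell(s)$ with $y_m\ne b$. Since $y_m$ is a non-constant function of $s$, this image is not dense. $\square$

Equation (2) can be written as
$$(z-t)s^2-\bigl(z(x+y)-xy-t\bigr)s+xy(z-1)=0.\tag{3}$$
If $x,y,z\in k\setminus P$, substitution shows that none of $0,1,x,y$ is a root of (3). The discriminant of (3) is
$$f(x,y,z)=(x-y)^2z^2-2\bigl((x+y)(xy+t)-2(1+t)xy\bigr)z+(xy-t)^2 .$$
This polynomial is symmetric in $x,y,z$. Its discriminant with respect to $z$ is $16\,q(x)q(y)$, where $q(x)=x(x-1)(x-t)$.

For fixed $x\in k\setminus P$, the latter discriminant, as a binary quartic in $y$, has the four simple zeros $0,1,t,\infty$. Hence $f(x,y,z)=0$ is a smooth irreducible curve of bidegree $(2,2)$ in $\mathbb P^1\times\mathbb P^1$. For fixed $x,y\in k\setminus P$, it consists of two different points of $\mathbb P^1$.

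Let $Q=(\mathbb P^1)^{m-1}$ with coordinates $y_1,\dots,y_{m-1}$, and put $y_0=a$, $y_m=b$. For $1\le i\le m$, let $\Delta_i\subset Q$ be the divisor of $f_i=f(x_i,y_{i-1},y_i)$. It is smooth, and $f_i$ is a section of $L_i^2$, where $L_i$ has degree $1$ in the coordinates $y_{i-1},y_i$ and degree $0$ in the others. If $m=2$, we assume that $\Delta_1\cap\Delta_2=\emptyset$. Let $\pi\colon W\to Q$ be the cover defined by
$$w_i^2=f_i\qquad(1\le i\le m).$$

**Lemma 4.** *$W$ is a Calabi–Yau variety of dimension $m-1$.*

Proof. The divisor $\Delta=\sum\Delta_i$ is reduced. So $W$ is regular in codimension one and, being a local complete intersection, it is normal.

We have $\pi_*\mathcal O_W=\bigoplus_IL_I^{-1}$, where $I$ runs through the subsets of $\{1,\dots,m\}$ and $L_I=\bigotimes_{i\in I}L_i$. The degree of $L_I$ in $y_j$ is $|I\cap\{j,j+1\}|$. For a proper non-empty $I$, one of these degrees is $1$, so $L_I^{-1}$ has no cohomology. For the full set $I$, the sheaf $L_I^{-1}$ is the canonical sheaf of $Q$. Thus $W$ is connected and its intermediate cohomology vanishes. By adjunction its canonical sheaf is trivial.

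It remains to show that the pair $(Q,\frac12\Delta)$ is Kawamata log terminal. Then $W$ is log terminal by [KM], 5.20, and it is canonical because its canonical divisor is Cartier.

Write $\Delta=\Delta'+\Delta''$, where $\Delta'$ collects the $\Delta_i$ with $i$ odd and $\Delta''$ those with $i$ even. The summands of $\Delta'$ involve disjoint blocks of coordinates. So $\Delta'$ has simple normal crossings, and each of its strata is a product with one factor for each block. The same holds for $\Delta''$.

The log discrepancy of a divisor over $Q$ with respect to $\frac12\Delta$ is the mean of its log discrepancies with respect to $\Delta'$ and $\Delta''$. Both are non-negative. If both vanish, the center $S$ of the divisor is a stratum of $\Delta'$ as well as of $\Delta''$. For $m=2$ this contradicts our assumption, so let $m\ge3$. We have $S\subseteq\Delta_i$ for some odd $i$.

Suppose $1<i<m$. The projection of $S$ to the coordinates $(y_{i-1},y_i)$ is then an irreducible curve of bidegree $(2,2)$. But these two coordinates belong to different blocks of $\Delta''$, so this projection is a product. This is impossible.

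Suppose $i=1$. Then $y_1$ is constant on $S$. But $y_1$ is non-constant on every stratum of $\Delta''$, since the factor for the block $(y_1,y_2)$ is the whole surface or the curve $\Delta_2$. The case $i=m$ is symmetric. $\square$

**Proof of Theorem 1 (b).** Let $m=n+1$; for $m=2$, a choice with $\Delta_1\cap\Delta_2=\emptyset$ is made in the proof of (a) below. Take a point of $W$ such that all the $y_i$ lie in $k\setminus P$. The square root $w_i$ selects a root $s_i$ of equation (3) for $(x_i,y_{i-1},y_i)$. We obtain $s\in U$ with $y_m=b$, and $s$ determines the point of $W$.

By Lemma 3, this gives an injective morphism from a dense open subset of $W$ to $Z^\circ$, and $\dim Z^\circ\le\dim W$. As the characteristic is zero, $W$ is birational to an irreducible component of $Z$. Lemmas 1 and 4 complete the proof. $\square$

**Proof of Theorem 1 (a).** Let $m=2$. Choose $x_1\in k\setminus P$ with $x_1\ne a$ and $x_1^4\ne t^2$. Then $\Delta_1$ consists of two points $r_1,r_2\in k$.

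Let $E$ be an elliptic curve and $\eta\in E$ a point of order $2$. The involutions $z\mapsto-z$ and $z\mapsto\eta-z$ generate a Klein four-group with quotient $\mathbb P^1$. The fixed points of each of these two involutions form two orbits. So $E$ is the fibre product of two double covers of $\mathbb P^1$, branched at two disjoint pairs of points. We may assume that these pairs are $\{r_1,r_2\}$ and $\{r,\infty\}$, with $r\in k$.

The polynomial $(T^2-t)^2-4r\,q(T)$ does not vanish at $0,1,t$. It differs from $(T-x_1)^4$, since its constant term is $t^2$. Thus it has a root $b\in k\setminus P$ with $b\ne x_1$. Put $x_2=b$. Since
$$f(b,b,y)=(b^2-t)^2-4q(b)\,y,$$
we have $\Delta_2=\{r,\infty\}$. Therefore $W\cong E$, and $Z^\circ$ contains a curve birational to $E$.

We have to determine all of $Z$. For $\ell\in\mathbb P^1\times\mathbb P^1$, consider the linear map
$$\Theta_\ell\colon\operatorname{Hom}(X,Y)\to\operatorname{Hom}(k^2,k^2/\ell_1)\oplus\operatorname{Hom}(k^2,k^2/\ell_2)$$
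induced by evaluation at $x_1$ and $x_2$. Its source has dimension at least $8-4=4$, and its target has dimension $4$. The fibre of $Z$ over $\ell$ is $\mathbb P\operatorname{Ker}\Theta_\ell$.

At a point of $Z^\circ$, this kernel is a line by Lemma 2. If it were non-zero for all $\ell$, it would be a line depending regularly on $\ell$ near that point. Then $Z^\circ$ would have dimension $2$, contrary to Lemma 3.

Hence $\dim\operatorname{Hom}(X,Y)=4$, and $\det\Theta_\ell$ is a non-zero form of bidegree $(2,2)$. Its divisor has arithmetic genus $1$ and contains a curve birational to $E$. So it is smooth and isomorphic to $E$. At a smooth point of a determinantal divisor the corank is $1$. Thus $Z$ projects isomorphically onto this divisor. $\square$

## 3. The proof of Theorem 2.

Fix an exact sequence $0\to K\to X\xrightarrow{\alpha}Y\to0$ of brick type, over an arbitrary algebra. Let
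$$\mathcal H=\mathcal H(K,X,Y)\subseteq\mathbb P\operatorname{Hom}(X,Y)$$
be the locally closed subset of the epimorphisms with kernel isomorphic to $K$.

**Lemma 5.** *Let $C=X\oplus\operatorname{Tr}D(K)$, and let $\mathbb G$ be the Auslander variety for $C$ and $Y$ which contains $\alpha$. Then $v\mapsto v\operatorname{Hom}(C,X)$ identifies $\mathcal H$ with an open subset of $\mathbb G$.*

Proof. For $v\in\mathcal H$, the dimension vector of $v\operatorname{Hom}(C,X)$ is that of $\operatorname{Hom}(C,X)$ minus that of $\operatorname{Hom}(C,K)$. So we obtain a morphism $\mathcal H\to\mathbb G$.

As $X$ is a brick, every $N\in\mathbb G$ meets $\operatorname{Hom}(X,Y)$ in a line $kv$, and $N\supseteq v\operatorname{Hom}(C,X)$. Let $\mathbb G'$ be the open subset where $v$ is surjective and this inclusion is an equality. It contains the image of $\mathcal H$, and the assignments $v\mapsto N$ and $N\mapsto v$ are inverse to each other.

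On $\mathbb G'$, the cokernel of $\operatorname{Hom}(\operatorname{Tr}D(K_j),v)$ has constant dimension. By Auslander's defect formula ([ARS], IV.4.1), the same is true for the cokernel of $\operatorname{Hom}(X,K_j)\to\operatorname{Hom}(\operatorname{Ker}v,K_j)$. The kernel of the latter map is $\operatorname{Hom}(Y,K_j)$.

Therefore the spaces $\operatorname{Hom}(\operatorname{Ker}v,K)$ have constant dimension and form a vector bundle over $\mathbb G'$. It is an open condition that a fibre of this bundle contains an isomorphism. $\square$

Thus the components of brick type are birational to the irreducible components of the varieties $\mathcal H$.

Tameness enters through the following result of de la Peña [P]: *if $\Lambda$ is tame, then for every dimension vector $\mathbf d$, the dimension of the module variety $\operatorname{mod}(\mathbf d)$ is at most that of the base change group $G(\mathbf d)$.*

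**Lemma 6.** *Let $\Lambda$ be tame, and let $(M_\tau)$ be an algebraic family of modules, parametrized by an irreducible variety $V$. For any module $M$, every irreducible component of $V_M=\{\tau\in V\mid M_\tau\cong M\}$ has codimension at most $\dim\operatorname{End}(M)$ in $V$.*

Proof. The assertion is local on $V$, so we can assume that the family is given by a morphism $V\to\operatorname{mod}(\mathbf d)$. Consider the map
$$G(\mathbf d)\times V\to\operatorname{mod}(\mathbf d),\qquad(g,\tau)\mapsto gM_\tau .$$
By de la Peña's inequality, all components of its fibres have dimension at least $\dim V$. The fibre over $M$ maps onto $V_M$, and the fibres of this map are cosets of $\operatorname{Aut}(M)$. $\square$

**Proof of Theorem 2.** Let $H$ be an irreducible component of $\mathcal H$. Put
$$h=\dim\operatorname{Hom}(X,Y),\qquad r_j=\dim\operatorname{Hom}(K_j,X)\ge2 .$$
Apply Lemma 6 to the kernels of the epimorphisms in $\mathbb P\operatorname{Hom}(X,Y)$. Since $\dim\operatorname{End}(K)=s$, we obtain
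$$\dim H\ge h-1-s.\tag{4}$$

There is a second description of $\mathcal H$. Let $\Pi=\prod_j\mathbb P\operatorname{Hom}(K_j,X)$; its points give maps $u\colon K\to X$, up to automorphisms of $K$. Let $\mathcal H'\subseteq\Pi$ be the set of the monomorphisms with cokernel isomorphic to $Y$.

For $v\in\mathcal H$, the kernels of the maps $\operatorname{Hom}(K_j,v)$ are lines. For $u\in\mathcal H'$, the kernel of
$$u^*\colon\operatorname{Hom}(X,Y)\to\bigoplus\nolimits_j\operatorname{Hom}(K_j,Y)$$
is a line. These kernels define mutually inverse isomorphisms between $\mathcal H$ and $\mathcal H'$. So we may regard $H$ as a component of $\mathcal H'$.

Lemma 6, applied to the cokernels, shows that $H$ has codimension at most $1$ in $\Pi$. If the codimension is $0$, then $H$ is rational. Thus assume that the closure $\overline H$ is a hypersurface, say of multidegree $(n_1,\dots,n_s)$. Then $\dim H=\sum(r_j-1)-1$, and (4) becomes
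$$h\le\sum r_j .\tag{5}$$

We claim that some $h\times h$ minor of $u^*$ is non-zero on $\Pi$. Otherwise, near a point of $H$, the kernel of $u^*$ would be a line $kv$ depending regularly on $u$. For all nearby points, $u$ would be injective, $v$ surjective and $vu=0$. By comparing dimensions we would get $u\in\mathcal H'$, contrary to the assumption on the codimension.

Each row of $u^*$ is linear in one factor of $\Pi$. So this minor is a multihomogeneous form of total degree $h$, and it vanishes on $H$. With (5), we obtain
$$\sum n_j\le h\le\sum r_j .\tag{6}$$

The dualizing sheaf of $\overline H$ is $\mathcal O(n_1-r_1,\dots,n_s-r_s)$. The pluricanonical forms on a resolution of $\overline H$ are sections of the pullbacks of its powers. If $n_j=r_j$ for all $j$, all plurigenera are therefore at most $1$.

Otherwise, (6) gives an index $j$ with $n_j<r_j$. Consider the projection of $\overline H$ which forgets the $j$-th factor. If $r_j=2$ and $n_j=1$, it is birational onto the product of the other factors, and $H$ is rational. In the remaining cases its fibres have positive dimension, since $r_j\ge2$. The dualizing sheaf has negative degree on the curves in these fibres, so all plurigenera vanish. In every case the Kodaira dimension is at most zero. $\square$

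## 4. Strictly wild algebras.

We return to section 1, now with a set $P$ of five points containing $0,1,\infty$, and with $m=3$. Let $V$ be the variety of the parameters $(A,B,x_1,x_2,x_3)$. For general parameters, $X$ and $Y$ are bricks. This is an open condition, and it holds for the lines at $0,1,\infty$ used in section 2.

We have $\mathbb P(\mathbb M)=\mathbb P^9$. Let $\mathcal Z\subseteq\mathbb P^9\times V$ be the scheme defined by the eight equations
$$\phi(p)B_p\subseteq A_p\quad(p\in P),\qquad\det\phi(x_i)=0\quad(i=1,2,3).$$

**Lemma 7.** *The general fibre of $\mathcal Z\to V$ is a smooth connected curve of genus $5$, and only finitely many of its points satisfy $\det\phi=0$.*

Proof. We regard the elements of $S_d$ as binary forms of degree $d$. A non-zero $\phi$ with $\det\phi=0$ can be written as $\phi=g\,uv$. Here $g$ is a form of some degree $\delta$, and $u$ is a column of forms of degree $c$ without common zero. The row $v$ consists of forms of degrees $1-c-\delta$ and $2-c-\delta$ without common zero (a form of negative degree is zero).

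Up to scalars, the pairs $(u,v)$ form a variety of dimension
$$(2c+1)+(4-2c-2\delta)=5-2\delta .$$
Each of the ten conditions $u(p)\in A_p$ and $v(p)B_p=0$ determines one of the lines $A_p,B_p$. Thus, for general $(A,B)$, no pair $(u,v)$ satisfies more than $5-2\delta$ of them, and only finitely many pairs satisfy that many.

If $\phi(p)B_p\subseteq A_p$, then $g(p)=0$ or one of the two conditions at $p$ holds. This gives $5\le\delta+(5-2\delta)$, so $\delta=0$. It follows that there are only finitely many such $\phi$, and that exactly one of the two conditions holds at each $p$.

Next we show that, over the open set of these parameters, the eight equations have independent differentials at every point of $\mathcal Z$.

First, let $\det\phi\neq0$. Then $\phi(p)$ is invertible, so the equation at $p$ has a non-zero derivative with respect to $A_p$. Also, $x_i$ is a simple zero of $\det\phi$, so the equation at $x_i$ has a non-zero derivative with respect to $x_i$. Each of these parameters occurs in only one equation.

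Second, let $\phi=uv$. The equation at $p$ is a product of two factors, exactly one of which vanishes. So it has a non-zero derivative with respect to $A_p$ or $B_p$. The derivative of $\det$ in the direction $\psi\in\mathbb M$ is the cubic form
$$(u_2,-u_1)\,\psi\begin{pmatrix}v_2\\-v_1\end{pmatrix}.$$
Two coprime binary forms of degrees $i,j$ generate all forms of degree at least $i+j-1$. Hence the product of the last two factors runs through all columns of degree $3-c$ (for $c=2$, where $v_1=0$ and $v_2$ is a constant, this is obvious). Since $c\le2$, the whole product runs through all cubic forms. So the three equations at $x_1,x_2,x_3$ have independent differentials with respect to $\phi$.

The fibres of $\mathcal Z\to V$ are non-empty, being defined by eight equations in $\mathbb P^9$. By generic smoothness, the general fibre is a smooth curve. It is therefore a smooth complete intersection of three quadrics in $\mathbb P^4$, and such a curve is connected of genus $5$. $\square$

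**Proof of Theorem 3.** Choose general parameters. By Lemmas 1 and 7, there is an exact sequence $0\to K\to X\to Y\to0$ of $\Lambda(P)$-modules of brick type such that $\mathcal H(K,X,Y)$ is a dense open subset of a smooth curve of genus $5$.

Since $\Lambda$ is strictly wild, there is a full exact embedding $F\colon\operatorname{mod}\Lambda(P)\to\operatorname{mod}\Lambda$. It sends our sequence to a sequence of brick type. It also preserves and reflects epimorphisms and isomorphism classes of kernels. Thus it identifies $\mathcal H(K,X,Y)$ with $\mathcal H(FK,FX,FY)$, and Lemma 5 completes the proof. $\square$

**Remark.** The brick assumptions are used in section 3 to bound the two codimensions by $s$ and $1$. For arbitrary modules, Lemma 6 gives only the dimensions of the endomorphism rings, and this is too weak for (6). It remains open whether a curve of genus at least $2$ can be an Auslander variety of a tame algebra.

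## 5. References.

[A] Auslander, M.: Functors and morphisms determined by objects. In: Representation Theory of Algebras. Lecture Notes in Pure Appl. Math. 37, Marcel Dekker (1978), 1–244.

[ARS] Auslander, M., Reiten, I., Smalø, S.: Representation Theory of Artin Algebras. Cambridge University Press (1995).

[BPS] Brüstle, Th., de la Peña, J. A., Skowroński, A.: Tame algebras and Tits quadratic forms. Adv. Math. 226 (2011), 887–951.

[EFK] Etingof, P., Frenkel, E., Kazhdan, D.: Analytic Langlands correspondence for $PGL_2$ on $\mathbb P^1$ with parabolic structures over local fields. Geom. Funct. Anal. 32 (2022).

[KM] Kollár, J., Mori, S.: Birational Geometry of Algebraic Varieties. Cambridge University Press (1998).

[K] Kontsevich, M.: Notes on motives in finite characteristic. In: Algebra, Arithmetic, and Geometry, Vol. II. Progr. Math. 270, Birkhäuser (2009).

[P] de la Peña, J. A.: On the dimension of the module-varieties of tame and wild algebras. Comm. Algebra 19 (1991), 1795–1807.

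[R1] Ringel, C. M.: Tame Algebras and Integral Quadratic Forms. Lecture Notes in Math. 1099, Springer (1984).

[R2] Ringel, C. M.: Morphisms determined by objects: The case of modules over artin algebras. arXiv:1110.6734.

[R3] Ringel, C. M.: The Auslander bijections: How morphisms are determined by modules. arXiv:1301.1251.

[R4] Ringel, C. M.: Quiver Grassmannians and Auslander varieties for wild algebras. arXiv:1305.4003.
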